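# Exact bound on the quasiparticle weight of the two-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that antiferromagnetic correlations of finite range remove the quasiparticles of the half-filled square-lattice Hubbard model, at every $U>0$ and in the paramagnetic Gibbs state. The result is an inequality that includes all vertex corrections. It bounds the spectral weight near the Fermi level by the equal-time statistics of the staggered magnetization in a finite box. If order extends over a thermal de Broglie wavelength, the weight vanishes as $T\to0$ at every wave vector. Order over a large temperature-independent length already makes the weight small. The spin correlations are an input, and the rate obtained is logarithmic.

---

The two-dimensional Hubbard model has no magnetic order at any positive temperature [1]. At half filling, its quasiparticles are nevertheless believed to disappear on cooling, however weak the repulsion. Vilk and Tremblay [2] traced this to classical spin fluctuations. In their two-particle self-consistent theory, the quasiparticle weight collapses once the magnetic correlation length $\xi$ exceeds the thermal length $\xi_{th}=v_F/\pi T$. Simulations support this picture [3]. The theory, however, replaces the vertices by constants in a regime where vertex corrections are not small. For the Hubbard model itself, a charge gap has been proved at strong coupling, $U>8(1+\sqrt2)t\approx19.3t$ [4].

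In this letter we prove that antiferromagnetic correlations destroy the quasiparticles at every coupling. We make no approximation for the self-energy. We assume neither a broken symmetry nor a particular form for the spin susceptibility.

We take unit hopping on a square torus of even side $L$,

$$H=-\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),$$

and average in the half-filled state $\rho=e^{-\beta H}/\mathcal Z$, with $\beta=1/T$. In terms of the spectral function $A(\mathbf k,\omega)$, define

$$W(\mathbf k,\Omega)=\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}A(\mathbf k,\omega),\qquad \tilde z(\mathbf k,T)=\int\frac{d\omega}{2\pi}\frac{A(\mathbf k,\omega)}{\cosh(\beta\omega/2)} .$$

The second quantity is the renormalization factor $-2G(\mathbf k,\beta/2)$ of Ref. [2]. In a Fermi liquid, both stay bounded away from zero on the Fermi surface.

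Let $\epsilon_x=\pm1$ on the two sublattices. The staggered magnetization of an $r\times r$ square is $\mathbf M_r=r^{-2}\sum_x\epsilon_x\mathbf S_x$. Put $m_r^2=\langle\mathbf M_r^2\rangle$, and let $P_r(m)$ be the probability that $\mathbf M_r^2<m^2$.

**Theorem.** *For every $U>0$ there is a constant $C=C(U)$ with the following property. Let $\ell$ divide $R$, let $R\le L$, put $D=\min(R,1/T)$, and suppose that $\ell^2\le C^{-1}\ln D$. Then, for every $\mathbf k$ and every $0<m\le1$,*

$$\max\{W(\mathbf k,D^{-1/4}),\,\tilde z(\mathbf k,T)\}\le C\left[P_R(m)+\frac{m_\ell^2-m_R^2+\ell^{-2}}{m^4}+\frac1{m^2\sqrt{\ln D}}\right].\tag{1}$$

The first term is small when a box of side $R$ is ordered with high probability. The second is small when its blocks of side $\ell$ are large and aligned. The third is small when both $R$ and the thermal length, which is of order $1/T$, are large.

The mechanism can be explained before the derivation. After a particle-hole transformation, each term of the expansion in $U$ is a product of two identical traces, one for each spin. The expansion therefore defines a scalar product. A zero-energy quasiparticle does not evolve in imaginary time, so its insertion at late times minus its insertion at early times is a null vector.

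On the other hand, interaction vertices can be arranged to carry an electron across a block. There it joins an operator of opposite spin to form the magnetization of the block. The overlap of this process with the null vector is the quasiparticle weight times the squared magnetization, so this product must vanish.

*Formal aspects:* Below, $C$ denotes constants that depend only on $U$. We write $X(\tau)=e^{\tau H}Xe^{-\tau H}$ and $X[t]=e^{iHt}Xe^{-iHt}$. The operator and Hilbert-Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$, and $\|X\|_\rho^2=\langle X^\dagger X+XX^\dagger\rangle$.

Fix a box of side $R$, with magnetization $\mathbf M$ and $M^\pm=M^x\pm iM^y$. Tile it by blocks $\alpha$ of side $\ell$, with magnetizations $\mathbf M_\alpha$. Since $\mathbf M$ is the mean of the $\mathbf M_\alpha$, translation invariance gives

$$\delta^2\equiv m_\ell^2-m_R^2=(\ell/R)^2\sum_\alpha\langle(\mathbf M_\alpha-\mathbf M)^2\rangle\ge0 .\tag{2}$$

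We may assume that $D$ is large and that $m^2\ge(\ln D)^{-1/2}$, since otherwise there is nothing to prove.

**(a) Locality and thermal estimates.** Let $X$ have norm of order one and act on a site $x$ and its neighbors. Its $j$-fold commutator with $H$ has norm at most $C^{j+1}j!$ and is supported within distance $j+1$ of $x$. Summing the Taylor series, there is $s_0=s_0(U)<1$ such that, for $0\le s\le s_0$,

$$\|X(s)\|\le C,\qquad\|X(s)-X\|\le Cs,\qquad\|X(s)-X^{(r)}(s)\|\le Ce^{-r}.\tag{3}$$

Here $X^{(r)}(s)$ has the fermion parity of $X$ and is supported within distance $r$ of $x$. In real time we use the fermionic Lieb-Robinson bound [5]: for $c^\#=c$ or $c^\dagger$,

$$\|\{c_{x\sigma}[t],c^\#_{y\sigma'}\}\|\le Ce^{C|t|-|x-y|}.\tag{4}$$

By Hölder's inequality, the thermal average of a time-ordered product with times in $[0,\beta]$ is at most the product of the operator norms.

The magnetization is a slow variable. Let $E_n$ and $\varrho_n$ be the eigenvalues of $H$ and $\rho$, and let $N$ be $M^-$ or $M^+M^-$. Since $M^\pm$ are averages over $R^2$ sites, the familiar double-commutator estimate [6] gives

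$$\sum_{n',n}|N_{n'n}|^2(E_{n'}-E_n)(\varrho_n-\varrho_{n'})=\langle[N^\dagger,[H,N]]\rangle\le C/R^2 .$$

Put $\omega=E_{n'}-E_n$, so that $\varrho_{n'}=\varrho_ne^{-\beta\omega}$. For $0\le\tau\le\beta/2$ and $\beta\ge1$,

$$\varrho_n(e^{-\tau\omega}-1)^2\le\tau\omega(\varrho_n-\varrho_{n'}),\qquad\varrho_n|e^{i\omega t}-1|^2\le2(|t|+t^2)\,\omega(\varrho_n-\varrho_{n'}).$$

The first inequality is checked separately for each sign of $\omega$. The second follows from $\coth u\le1+1/u$. Hence

$$\|(N(-\tau)-N)\rho^{1/2}\|_2\le\frac{C\sqrt\tau}R,\qquad\|(N[t]-N)\rho^{1/2}\|_2\le\frac{C(1+|t|)}R.\tag{5}$$

We also have $\|\rho^{1/2}X(s)\|_2\le\|X\|$ for $0\le s\le\beta/2$. Therefore, for $0\le\tau'\le\tau\le\beta/2$,

$$\langle X(\tau)Y(\tau')M^-\rangle=\langle X(\tau-\tau')\,YM^-\rangle+O\big(\|X\|\|Y\|\sqrt{\tau'}/R\big).\tag{6}$$

Finally, we use the spectral representation

$$\langle X(s)Y\rangle=\sum_{n',n}(\varrho_{n'}+\varrho_n)X_{n'n}Y_{nn'}\,\kappa_s(E_n-E_{n'}),\qquad\kappa_s(\omega)=\frac{e^{-s\omega}}{1+e^{-\beta\omega}}.\tag{7}$$

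For $0\le s\le\beta/2$, the kernel satisfies

$$0\le\kappa_s(\omega)\le e^{-s|\omega|},\qquad|\kappa_s(\omega)-\kappa_0(\omega)|\le s|\omega|.\tag{8}$$

Let $\mu_X$ be the measure with mass $(\varrho_{n'}+\varrho_n)|X_{n'n}|^2$ at each $|E_{n'}-E_n|$. Its total mass is at most $2\|X\|^2$. If the kernel in (7) is replaced by one of modulus at most $q(|\omega|)$, the sum is bounded by

$$\Big(\int q\,d\mu_X\Big)^{1/2}\Big(\int q\,d\mu_Y\Big)^{1/2}.\tag{9}$$

**(b) The scalar product.** Following Refs. [7,8], put $a_x=c_{x\uparrow}$ and $b_x=\epsilon_xc^\dagger_{x\downarrow}$, so that $\epsilon_xS^+_x=a_x^\dagger b_x^\dagger$. Let $d_x$ be spinless fermions with hopping operator $K$, parity $\Pi$, and $Z_x=2d_x^\dagger d_x-1$. In the representation $a_x=d_x\otimes1$, $b_x=\Pi\otimes d_x$,

$$H=K\otimes1+1\otimes K-\lambda\sum_xZ_x\otimes Z_x,\qquad\lambda=U/4 .$$

Write $Z^a_x=Z_x\otimes1$ and $Z^b_x=1\otimes Z_x$.

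Let $\gamma$ run over finite sets of space-time points $(x,s)$ with $0\le s\le\beta$. The measure $d\gamma$ sums and integrates over $j$ points with weight $\lambda^j/j!$. For $z$ in the box, define the real function

$$\mathcal T_{y,\tau}(\gamma,z)={\rm Tr}\Big[e^{-\beta K}\,T_\tau\Big(d_y^\dagger(\tau)\prod_{(x,s)\in\gamma}Z_x(s)\Big)d_z\Big].$$

In this formula alone, operators evolve with $K$. Introduce the positive scalar product

$$(F',F)=\frac1{\mathcal ZR^2}\sum_z\int d\gamma\,\overline{F'}F .$$

The operator $\Pi\otimes1$ commutes with $H$ and $b$, and anticommutes with $a$. Consequently $T_\tau[a_y^\dagger(\tau)b_{y'}^\dagger(\tau')]\,b_za_z$, with its fermionic sign, equals the product of $(d^\dagger_y\otimes1)(\tau)$ and $(1\otimes d^\dagger_{y'})(\tau')$, time ordered without signs, times $d_z\otimes d_z$. The Dyson series converges absolutely in finite volume and factorizes between the two species. It gives

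$$(\mathcal T_{y',\tau'},\mathcal T_{y,\tau})=\langle T_\tau[a_y^\dagger(\tau)b_{y'}^\dagger(\tau')]\,M^-\rangle .$$

For a bounded real function $\varphi$ of time, define

$$\Gamma(x,\varphi)F(\gamma)=\int ds\,\varphi(s)F(\gamma\cup\{(x,s)\}),$$

$$\Gamma^\dagger(x,\varphi)F(\gamma)=\frac1\lambda\sum_{s:\,(x,s)\in\gamma}\varphi(s)F(\gamma\setminus\{(x,s)\}).$$

These operators are mutually adjoint, and $[\Gamma(x,\varphi),\Gamma^\dagger(x',\varphi')]=\lambda^{-1}\delta_{xx'}\int\varphi\varphi'$. Acting on $\mathcal T$, the operator $\Gamma(x,\varphi)$ inserts $Z_x(\varphi)\equiv\int\varphi(s)Z_x(s)ds$ into the trace.

Take $F=\prod_i\Gamma^\dagger(x_i,\varphi_i)\mathcal T_{y,\tau}$ and $F'=\prod_j\Gamma^\dagger(x_j',\varphi_j')\mathcal T_{y',\tau'}$. Normal ordering gives

$$(F',F)=\sum_{\rm pairings}\ \prod_{(i,j)}\frac{\delta_{x_ix_j'}\int\varphi_i\varphi_j'}\lambda\ \Big\langle T_\tau\Big[a_y^\dagger(\tau)b_{y'}^\dagger(\tau'){\prod_i}'Z^b_{x_i}(\varphi_i){\prod_j}'Z^a_{x'_j}(\varphi'_j)\Big]M^-\Big\rangle.\tag{10}$$

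The sum runs over partial pairings of the $i$ with the $j$, and the primed products run over unpaired indices. Thus each vector inserts its vertices into the species *opposite* to that of its explicit fermion.

**(c) Carrying an electron across a block.** Let $f(x)=e^{i\mathbf k\cdot x}/R$ in the box, and put

$$a_\alpha=\sum_{x\in\alpha}\bar f(x)a_x,\qquad a=\sum_\alpha a_\alpha,\qquad b^\dagger=\sum_x\bar f(x)b_x^\dagger .$$

Then $\|a_\alpha\|=\ell/R$ and $\|a\|=\|b\|=1$.

With $n_x=b_x^\dagger b_x=(1+Z^b_x)/2$, we have

$$b_x^\dagger b_{x'}=n_x[[H,n_x],n_{x'}]\quad(x,x'\text{ neighbors}),$$

$$b_y^\dagger b_x=[b_y^\dagger b_{x'},\,b_{x'}^\dagger b_x]\quad(x,x',y\text{ distinct}).$$

Apply these identities along a shortest path inside a block. For any $x,y$ in that block, they express $b_y^\dagger b_x$ as a real linear combination of products $B_1B_2\cdots$ with at most $6\ell$ factors. Each factor is $Z^b_{x_i}$ or $[H,Z^b_{x_i}]$, with $x_i$ in the block. The moduli of the coefficients sum to at most $e^{C\ell}$. The same formula holds with $a$ in place of $b$.

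Choose a time step $h$ with $6\ell h\le s_0$. Assign to $B_i$ the interval $[(6\ell-i)h,(6\ell-i+1)h]$ and a function $\varphi_i$ supported there:

- If $B_i=Z^b_{x_i}$, take $\varphi_i=1/h$.
- If $B_i=[H,Z^b_{x_i}]$, take $\varphi_i=-4/h^2$ on the first half and $+4/h^2$ on the second.

In either case, $Z^b_{x_i}(\varphi_i)$ is an average of $B_i(s)$ against a probability density. In the second case this follows by integrating by parts. By (3), it equals $B_i+O(\ell h)$.

Define the vector $V_\tau$ as follows. In the expression

$$\ell^{-2}\sum_\alpha\sum_{x,y\in\alpha}f(x)\,(b_y^\dagger b_x)\,a_y^\dagger,$$

expand $b_y^\dagger b_x$ as above. Then replace each $B_i$ by $\Gamma^\dagger(x_i,\varphi_i(\cdot-\tau))$, and replace $a_y^\dagger$ by $\mathcal T_{y,\tau}$.

Let $O=\sum_\alpha O_\alpha$ be the operator obtained by instead replacing each $B_i$ by $Z^b_{x_i}(\varphi_i)$. Let $O'=\sum_\alpha O'_\alpha$ be its image under $a\leftrightarrow b$, $f\to\bar f$. As $h\to0$, $O'$ tends to

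$$O_0'=\ell^{-2}\sum_\alpha\sum_{x,y\in\alpha}\bar f(x)\,b_y^\dagger a_y^\dagger a_x=-\sum_\alpha M_\alpha^+a_\alpha .$$

We claim that, for $h=e^{-C_1\ell}$ with $C_1=C_1(U)$ large enough,

$$\|O'-O_0'\|\le1/\ell,\qquad\|O\|,\|O'\|\le C,\qquad(V_\tau,V_\tau)\le e^{C\ell^2}.\tag{11}$$

To prove the first bound, put $J_\alpha=O'_\alpha+M^+_\alpha a_\alpha$. By (3), $\|J_\alpha\|\le e^{C\ell}h/R$. Moreover, $J_\alpha$ is within $e^{C\ell-r}/R$ of an odd operator supported within distance $r$ of its block. For two blocks at distance $d$,

$$\|\{J_\alpha^\dagger,J_{\alpha'}\}\|\le e^{C\ell}R^{-2}\min(h^2,e^{-d/2})\le e^{C\ell}R^{-2}h\,e^{-d/4}.$$

Since $\|X\|^2\le\|\{X^\dagger,X\}\|$, summation gives $\|O'-O_0'\|^2\le e^{C\ell}h$. This is at most $\ell^{-2}$ when $C_1$ is large.

The terms of $O_0'$ are odd and have disjoint supports, so $\|O_0'\|^2\le2\sum_\alpha\|a_\alpha\|^2=2$. The same reasoning applies to $O$, which proves the second bound.

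For the third, write $V_\tau=\sum_\alpha V_\alpha$ and use (10). In $(V_\alpha,V_\alpha)$, only functions on the same time interval can pair. Each pair of monomials therefore has at most $2^{6\ell}$ pairings. Since $\int|\varphi_i|\le4/h$ and $\int\varphi_i^2\le16/h^3$, Hölder's inequality gives $(V_\alpha,V_\alpha)\le e^{C\ell^2}/R^2$.

For $\alpha\ne\alpha'$ there are no contractions. The time-ordered product in $(V_{\alpha'},V_\alpha)$ is converted into $(O_\alpha O'_{\alpha'})(\tau)$ by at most $(6\ell+1)^2$ exchanges of factors from different blocks. By (3), each exchange produces a commutator or anticommutator of norm at most $Ce^{-d/2}$. The resulting error is at most $e^{C\ell^2}e^{-d/2}/R^2$, and its sum over $\alpha,\alpha'$ is at most $e^{C\ell^2}$. What remains is

$$\sum_{\alpha\ne\alpha'}O_\alpha O'_{\alpha'}=OO'-\sum_\alpha O_\alpha O'_\alpha,$$

whose norm is at most $e^{C\ell}$. This proves (11).

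**(d) The Schwarz inequality.** Let $q(u)=\min(|u|,1/|u|)$ and $\mu=\mu_a+\mu_b+\mu_{a^\dagger M^-}+\mu_{b^\dagger M^-}$. For every $\omega$, $\sum_jq(2^j\omega)\le4$. There is therefore a power of two $w$ such that

$$D^{1/8}\le w\le D^{1/4},\qquad\int q(w\omega)\,d\mu\le\frac C{\ln D}.\tag{12}$$

In particular $3w\le\beta/2$. We compare the two vectors

$$\Phi=\frac1w\Big[\int_{2w}^{3w}-\int_0^w\Big]d\tau\sum_xf(x)\mathcal T_{x,\tau},\qquad\Psi=\frac1w\sum_{j=w}^{2w-1}V_j .$$

For $j\ne j'$, the vectors $V_j$ and $V_{j'}$ have disjoint time supports. Equation (10) then gives $|(V_j,V_{j'})|\le\|O\|\|O'\|\le C$. Together with (11) and the hypothesis on $\ell$,

$$(\Psi,\Psi)\le C+e^{C\ell^2}/w\le C.\tag{13}$$

Next, let $\chi(\tau)$ be $-1$ on $[0,w]$, $+1$ on $[2w,3w]$, and zero elsewhere. Then

$$(\Phi,\Phi)=w^{-2}\iint d\tau\,d\tau'\,\chi(\tau)\chi(\tau')\langle T_\tau[a^\dagger(\tau)b^\dagger(\tau')]M^-\rangle .$$

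Apply (6) to each time ordering. Up to $O(\sqrt w/R)$, this gives two sums of the form (7), with $(X,Y)=(a^\dagger,b^\dagger M^-)$ and $(b^\dagger,a^\dagger M^-)$. Their kernel is

$$w^{-2}\iint_{\tau>\tau'}\chi(\tau)\chi(\tau')\,\kappa_{\tau-\tau'}(\omega).$$

Because $\iint_{\tau>\tau'}\chi\chi=\frac12(\int\chi)^2=0$, we may subtract $\kappa_0$ from $\kappa_{\tau-\tau'}$. The two estimates (8) then bound the kernel by $Cq(w\omega)$. By (9) and (12),

$$(\Phi,\Phi)\le C/\ln D.\tag{14}$$

In the overlap of the two vectors, the sign of $\chi$ cancels the fermionic time-ordering sign:

$$(\Psi,\Phi)=\frac1{w^2}\sum_j\Big[\int_{2w}^{3w}d\tau\,\langle a^\dagger(\tau)O'(j)M^-\rangle+\int_0^wd\tau\,\langle O'(j)a^\dagger(\tau)M^-\rangle\Big].$$

After applying (6), each term has the form (7), with $\kappa_s$ averaged over an interval of length $w$ inside $[0,2w]$. By (8), this average differs from $\kappa_0(\omega)e^{-w^2\omega^2}$ by at most $Cq(w\omega)$. By (9) and (12), replacing one by the other costs at most $C(\ln D)^{-1/2}$.

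The Gaussian factor is produced by the filter

$$\mathcal G_w(X)=\int dt\,\frac{e^{-t^2/4w^2}}{\sqrt{4\pi w^2}}\,X[t].$$

Put $\tilde a=\mathcal G_w(a)$. The first term becomes $\langle\tilde a^\dagger O'M^-\rangle$. The second becomes $\langle O'\,\mathcal G_w(a^\dagger M^-)\rangle$, which equals $\langle O'\tilde a^\dagger M^-\rangle+O(w/R)$ by (5). The Schwarz inequality, with (13) and (14), now yields

$$|\langle\{\tilde a^\dagger,O'\}M^-\rangle|\le C(\ln D)^{-1/2}.\tag{15}$$

**(e) Extracting the spectral weight.** Put $\hat a=\mathcal G_{w/\sqrt2}(a)$ and $\bar W=\langle\{\hat a^\dagger,\hat a\}\rangle$. This is the spectral weight of the wave packet $a$, filtered by $e^{-w^2\omega^2}$. We have $\|\tilde a\|_\rho^2\le\bar W$. Summing (4) over the box gives, for each component of $\mathbf M$,

$$\|[M^i,\tilde a]\|+\|[M^i,\hat a]\|\le Cw^2/R\le CD^{-1/2}.\tag{16}$$

We first replace $O'$ by $-M^+a$. The difference is

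$$\mathcal E=O'+M^+a=(O'-O_0')+\sum_\alpha\Delta_\alpha a_\alpha,\qquad\Delta_\alpha=M^+-M_\alpha^+ .$$

Operators supported in different blocks commute or anticommute exactly. The commutators of $M^\pm$ with $M^\mp$ and with $M_\alpha^\mp$ are $O(R^{-2})$. Their commutators with $a_\alpha$ and $a_\alpha^\dagger$ are $O(\|a_\alpha\|R^{-2})$. Hence, for $\alpha\neq\alpha'$,

$$\|\{(\Delta_\alpha a_\alpha)^\dagger,\Delta_{\alpha'}a_{\alpha'}\}\|\le C\ell^2/R^4 .$$

These terms sum to at most $C/\ell^2$. The diagonal terms obey

$$\|\Delta_\alpha a_\alpha\|_\rho^2\le C(\ell/R)^2\big[\langle(\mathbf M-\mathbf M_\alpha)^2\rangle+\ell^{-4}\big].$$

Using (2) and (11), we find $\|\mathcal E\|_\rho\le C(\delta+1/\ell)$. The same commutator bounds give $\|[\mathcal E,M^-]\|\le C/\ell$. Therefore

$$\begin{aligned}|\langle\{\tilde a^\dagger,\mathcal E\}M^-\rangle|&\le\|\tilde a\rho^{1/2}\|_2\|\mathcal EM^-\rho^{1/2}\|_2+\|\mathcal E^\dagger\rho^{1/2}\|_2\|\tilde a^\dagger M^-\rho^{1/2}\|_2\\&\le C(\delta+1/\ell)\big(\sqrt{\bar W}+D^{-1/2}\big).\end{aligned}\tag{17}$$

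For the main term, we have, up to errors $O(D^{-1/2})$,

$$\langle\{\tilde a^\dagger,M^+a\}M^-\rangle\simeq\langle\{\tilde a^\dagger,a\}M^+M^-\rangle\simeq\langle\{\hat a^\dagger,\hat a\}M^+M^-\rangle\simeq\tfrac23\langle\{\hat a^\dagger,\hat a\}\mathbf M^2\rangle.\tag{18}$$

The first step uses (16). The second uses $\mathcal G_w=\mathcal G_{w/\sqrt2}\circ\mathcal G_{w/\sqrt2}$, the stationarity of $\rho$, and (5).

For the third step, note that $M^+M^-=(M^x)^2+(M^y)^2+O(R^{-2})$. A spin rotation by $\pi$ about the $x$ axis exchanges $\{\hat a^\dagger,\hat a\}$ with its down-spin counterpart and fixes each $(M^i)^2$. The sum of the two anticommutators is rotation invariant. Hence $\langle\{\hat a^\dagger,\hat a\}(M^i)^2\rangle$ does not depend on $i$.

To bound the right side of (18) from below, let $Q$ and $Q'$ project on $\mathbf M^2<m^2/2$ and on $\mathbf M^2\ge m^2$. For $Y=\hat a$ or $\hat a^\dagger$,

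$$QYQ'=-\int_0^\infty ds\;e^{s\mathbf M^2}Q[\mathbf M^2,Y]Q'e^{-s\mathbf M^2}.$$

By (16), $\|QYQ'\|\le CD^{-1/2}/m^2$, and so $\|QY\rho^{1/2}\|_2\le\sqrt{P_R(m)}+CD^{-1/2}/m^2$. Moreover,

$$\langle Y^\dagger Y\mathbf M^2\rangle=\langle Y^\dagger\mathbf M^2Y\rangle+O(D^{-1/2}),$$

$$\langle Y^\dagger\mathbf M^2Y\rangle\ge\frac{m^2}2\big(\langle Y^\dagger Y\rangle-\|QY\rho^{1/2}\|_2^2\big).$$

Add the two choices of $Y$, and combine the result with (15), (17) and (18). Recalling that $m^2\ge(\ln D)^{-1/2}$, we obtain

$$m^2\big[\bar W-4P_R(m)\big]\le C(\delta+1/\ell)\sqrt{\bar W}+C(\ln D)^{-1/2}.$$

The first term on the right is at most $m^2\bar W/2+C(\delta^2+\ell^{-2})/m^2$. Thus $\bar W$ is bounded by the right side of (1).

It remains to pass from the wave packet to a sharp wave vector. We have

$$\langle\{a[t],a^\dagger\}\rangle=\sum_r\phi(r)\,e^{-i\mathbf k\cdot r}\langle\{c_{r\uparrow}[t],c_{0\uparrow}^\dagger\}\rangle .$$

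Here $\phi(r)$ is the fraction of the box that overlaps its translate by $r$. It satisfies $0\le1-\phi(r)\le|r|/R$, where $|r|$ is the lattice distance. By (4), replacing $\phi$ by $1$ costs at most $C(1+|t|)^3/R$. Averaging over $t$ gives

$$\int\frac{d\omega}{2\pi}A(\mathbf k,\omega)e^{-w^2\omega^2}\le\bar W+Cw^3/R\le\bar W+CD^{-1/4}.$$

Since $w\le D^{1/4}$, the left side is at least $W(\mathbf k,D^{-1/4})/e$. Finally, $\beta\ge D$ implies $\tilde z\le W(\mathbf k,D^{-1/4})+2e^{-D^{3/4}/2}$. This proves the theorem. ∎

*Comparisons with other theories:* The two-particle self-consistent approach and its extensions [2,9] compute $\xi(T)$ and the full line shape, but with approximate vertices. Treatments that go beyond one loop [10] start from static fluctuations or from an effective action for the order parameter. Equation (1) gives less detail, but it holds for the exact quantum Hamiltonian. Its right side involves only equal-time spin observables. In particular, Chebyshev's inequality bounds $P_R(m_R/2)$ by $\frac{16}9\big(\langle(\mathbf M_R^2)^2\rangle/m_R^4-1\big)$.

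Among rigorous results, Grover's charge gap [4] is stronger than (1) where it applies, but it requires $U\gtrsim19.3t$. Constructive renormalization establishes a lack of Fermi-liquid regularity at weak coupling [11], but only at temperatures where perturbation theory converges. Tian's bound of the charge gap by the spin gap [12] gives no information when the spin gap closes. We know of no published bound on the quasiparticle weight in terms of magnetic correlations that holds at every coupling.

The positivity in step (b) is Lieb's spin reflection positivity [8], used at finite temperature by Kubo and Kishi [13]. Applying the Schwarz inequality to fermion propagators in a positive measure goes back to the QCD inequalities [14]. Two recent works contain ideas related to step (c). Fauseweh [15] extends a positivity constraint from the on-site interaction to hops of bounded range, by a compactness argument, in order to exclude superconductivity. Mishra and Senthilkumar [16] write currents as time derivatives of diagonal operators in their proof of Néel order at strong coupling.

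*Pseudogap:* We first recover the thermal-length criterion. Take $R$ and $\ell$ to be powers of two, with $1/T\le R<2/T$ and $\ell$ as large as the theorem allows. Suppose that for some fixed $m>0$, as $T\to0$,

$$P_R(m)\to0,\qquad m_\ell^2-m_R^2\to0 .$$

These conditions say that antiferromagnetic order survives up to the thermal length. Equation (1) then gives $\tilde z(\mathbf k,T)\to0$ uniformly in $\mathbf k$. The weight also vanishes in the window $|\omega|\le T^{1/4}$, which is much wider than $T$.

In the renormalized classical regime [17], spin-wave theory suggests that $m_\ell^2-m_R^2=O(1/\ell)$ and that $P_R(m)$ is much smaller. If both are $O(1/\ell)$, then

$$\tilde z(\mathbf k,T)=O\big([\ln(1/T)]^{-1/2}\big).$$

The self-energy must be correspondingly singular. The spectral representation gives $\pi T|G(\mathbf k,i\pi T)|\le W(\mathbf k,D^{-1/4})+\pi D^{-3/4}$. On the Fermi surface, with the Hartree term removed, $G^{-1}=i\pi T-\Sigma$. Under the two conditions above, $|\Sigma(\mathbf k_F,i\pi T)|/\pi T$ therefore diverges, whereas it stays finite in a Fermi liquid.

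The theorem also shows that the ordered length need not grow like $1/T$ for the weight to be small, and that the alignment of blocks need not be assumed separately.

**Corollary.** *Given $U>0$, $0<m\le1$ and $\eta>0$, there is a length $\xi_0$ with the following property. If $L\ge\xi_0$, $T\le1/\xi_0$, and $P_r(m)\le p$ for all $1/\eta\le r\le\xi_0$, then $\tilde z(\mathbf k,T)\le Cp+\eta$ for all $\mathbf k$.*

*Proof.* Choose powers of two $r_0<r_1<\dots<r_n=\xi_0$, with $r_0\ge1/\eta$ and $r_{i-1}^2\le C^{-1}\ln r_i$. By (2), $m_r^2$ is nonincreasing along this sequence, and it lies between $0$ and $3/4$. Hence $m^2_{r_{i-1}}-m^2_{r_i}\le1/n$ for some $i$. Apply (1) with $\ell=r_{i-1}$ and $R=D=r_i$. When $n$ and $r_0$ are large, the last two terms contribute less than $\eta$. ∎

The corollary covers $1\ll\xi\ll\xi_{th}$ as well as $\xi\gg\xi_{th}$. In the former regime, phenomenological calculations leave a quasiparticle peak inside the pseudogap [2,18]. In the half-filled Hubbard model, the weight of any such peak must tend to zero as the ordered length grows.

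These results have limits. We have not proved that the required spin correlations develop at weak coupling. To our knowledge, Néel order in the square-lattice ground state has been proved only at large $U$ [16]. Equation (1) bounds an integrated weight, so it does not establish a minimum of $A(\mathbf k_F,\omega)$ at $\omega=0$. Its logarithmic rate is much weaker than the approximate $T^2$ law of Ref. [2], and its constants are not suited to numerical comparison. It does establish, at every repulsion, that antiferromagnetic order over a sufficiently large finite length is incompatible with quasiparticles of appreciable weight.
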